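# Weighted Walks in the Quarter Plane without Computer Algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kauers and Yatchak determined the quarter plane models with small steps and complex weights whose group is D4, D6, or D8, and showed that all of them are D-finite. We give a short proof that can be checked by hand. The families are read off from a second order recurrence. D-finiteness follows from a single argument with formal power series, which works for every finite group.

## 1 Introduction

A *model* assigns a weight $a_{i,j}\in\mathbb C$ to each step $(i,j)\in\{-1,0,1\}^2\setminus\{(0,0)\}$. Its generating function $f\in\mathbb C[x,y][[t]]$ is a sum over all walks that start at the origin and stay in $\mathbb N^2$. A walk with $n$ steps and endpoint $(i,j)$ contributes $x^iy^jt^n$ times the product of the weights of its steps. A series is *D-finite* if its partial derivatives of all orders span a finite-dimensional space over the rational functions, and a model is D-finite if $f$ is. Put
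$$S=\sum_{i,j}a_{i,j}x^iy^j,\qquad P=xyS,\qquad H=xy-tP.$$
The series $f$ is obtained from $1+tSf$ by deleting the terms in which $x$ or $y$ has exponent $-1$. Multiplying by $xy$, we get
$$H(x,y)\,f=xy-R(x)-T(y)\tag{1}$$
for some $R\in\mathbb C[x][[t]]$ and $T\in\mathbb C[y][[t]]$. Nothing else about walks will be needed.

For weights in $\{0,1\}$, Bousquet-Mélou and Mishna (2010) studied (1) by means of a group taken from Fayolle et al. (1999). Their work and that of Bostan and Kauers (2010) show that the models with a finite group are D-finite. For complex weights, Kauers and Yatchak (2015) found all models whose group has order 4, 6, or 8 by decomposing large polynomial ideals. They then proved D-finiteness family by family, using orbit sums, half orbit sums, reductions to the Kreweras and Gessel models, and a computer proof with a certificate of 16 gigabytes.

Parts of this result have since received other proofs. Bernardi et al. (2021) treated algebraic models by Tutte's method of invariants, which requires the orbit sum to vanish. For nonnegative weights, Dreyfus et al. (2024) showed that a finite group implies D-finiteness. They uniformize the curve $H=0$ by elliptic functions, continue $R$ and $T$ analytically, and control the dependence on $t$. Again for nonnegative weights, Dragović and Radnović (2026) rederived the families by expanding a torsion criterion for elliptic curves and solving the resulting polynomial systems.

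We prove the whole result of Kauers and Yatchak, for complex weights. Theorems 1 and 2 give the classification, and Theorem 3 gives D-finiteness in all three variables. We use no computer algebra, elliptic curves, or analysis, and the proof of D-finiteness makes no distinction between the families. Apart from textbook algebra, we rely only on a closure property that also underlies the orbit sum method: *algebraic power series in several variables are D-finite, and so is the coefficientwise product of two D-finite power series* (Lipshitz, 1988, 1989).

Several ideas are borrowed. Counting degrees and following singular values through a recurrence are standard tests for discrete integrability (Bellon and Viallet, 1999; Grammaticos et al., 1991). The parametrization in Section 6.1 is a formal counterpart of the conformal maps of Cohen and Boxma (1983), and it plays the role of the gluing function of Raschel (2012). Rational invariants and decouplings are used as by Bernardi et al. (2021), and Lemma 2 is a relative of their invariant lemma. Lemma 3 is a classical descent statement, familiar from Belyi's theorem. The main simplification comes from applying it to the parametrization.

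## 2 Models and Their Symmetries

Write
$$P=A_-(x)+A_0(x)\,y+A_+(x)\,y^2=B_-(y)+B_0(y)\,x+B_+(y)\,x^2.$$
Kauers and Yatchak call a model *interesting* if none of $A_-,A_+,B_-,B_+$ is zero. From now on, all models are assumed to be interesting. Define
$$s(x)=\frac{A_-(x)}{A_+(x)},\qquad r(y)=\frac{B_-(y)}{B_+(y)}.$$
The *degree* of a rational function is its number of poles on the projective line, counted with multiplicity. Thus $r$ and $s$ have degree at most 2.

By a *symmetry* we mean a composition of the following substitutions in $S$:

- the diagonal reflection $x\leftrightarrow y$, which exchanges $r$ and $s$;
- the flips $x\mapsto1/x$ and $y\mapsto 1/y$, which turn $s(x)$ into $s(1/x)$ and $1/s(x)$, respectively;
- the scalings $(x,y)\mapsto(cx,c'y)$ with $c,c'\in\mathbb C^*$, which turn $s(x)$ into $s(cx)/c'^2$.

Flips change the counting problem, so we use symmetries only for the classification.

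## 3 The Group as a Recurrence

The group $G$ of a model is generated by the involutions
$$\Phi(x,y)=\bigl(r(y)/x,\ y\bigr),\qquad\Psi(x,y)=\bigl(x,\ s(x)/y\bigr),$$
both of which fix $S$. It is the dihedral group D$2n$ if $\Psi\Phi$ has order $n$. A symmetry replaces $G$ by a conjugate group.

Define $z_m\in\mathbb C(x,y)$ for $m\in\mathbb Z$ by $z_0=x$, $z_1=y$, and
$$z_{m-1}z_{m+1}=\begin{cases}s(z_m)&\text{if $m$ is even,}\\ r(z_m)&\text{if $m$ is odd.}\end{cases}\tag{2}$$
Any two consecutive terms generate $\mathbb C(x,y)$, and $S(z_{2j},z_{2j+1})=S(x,y)$. The map $\Psi\Phi$ sends the point $(z_{2j},z_{2j+1})$ to $(z_{2j+2},z_{2j+3})$. Hence $G$ is D$2n$ if and only if $2n$ is the least even period of $(z_m)$. Period 2 is impossible, because $z_2\ne z_0$.

**Lemma 1.** *If $\deg r=\deg s=2$, then $G$ is infinite.*

*Proof.* Let $d_m$ be the degree of $z_m$ as a function of $y$. By (2), we have $d_{m-1}+d_{m+1}\ge2d_m$. Therefore $d_{m+1}-d_m\ge d_1-d_0=1$ for all $m\geq0$. ∎

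## 4 Models with Group D4

Suppose that $(z_m)$ has period 4. Then $z_3=z_{-1}$, which means that
$$s\bigl(r(y)/x\bigr)=s(x).\tag{3}$$
The left side is thus independent of $y$, so $r$ or $s$ is constant.

Conversely, suppose that $r$ is a constant $c$. Then $S$ is invariant under $x\mapsto c/x$. So are its coefficients with respect to $y$, and hence so is $s$. Now (2) gives $z_4=z_0$ and $z_5=z_1$. The case of constant $s$ follows by diagonal reflection, and we have proved the following.

**Theorem 1.** *The group is D4 if and only if $r$ or $s$ is constant. Up to diagonal reflection, this says that there is a $c\neq0$ with $a_{-1,j}=c\,a_{1,j}$ for $j=-1,0,1$.*

## 5 Models with Group D6 or D8

We keep the names that Kauers and Yatchak gave to the families.

| Family | Defining equations | Images under flips |
|---|---|---|
| 1a | $a_{1,1}=a_{-1,-1}=0$, $\ a_{-1,1}a_{1,-1}=a_{-1,0}a_{1,0}=a_{0,1}a_{0,-1}$ | 1b (flip $y$) |
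| 2a | $a_{1,0}=a_{1,1}=0$, $\ a_{0,-1}^2=4a_{1,-1}a_{-1,-1}$, $\ a_{0,-1}a_{0,1}=2a_{-1,1}a_{1,-1}$, $\ a_{0,-1}a_{-1,1}=2a_{0,1}a_{-1,-1}$ | 2b (flip $y$), 3b (flip $x$), 3a (flip both) |
| 4a | $a_{1,1}=a_{0,1}=a_{0,-1}=a_{-1,-1}=0$, $\ a_{1,-1}a_{-1,1}=a_{1,0}a_{-1,0}$ | 4b (flip $y$) |

(In their preprint, the condition $a_{1,0}=a_{-1,0}=0$ for family 4b is a misprint for $a_{0,1}=a_{0,-1}=0$.)

**Theorem 2.** *Up to diagonal reflection, a model has group D6 if and only if it lies in one of the families 1a, 1b, 2a, 2b, 3a, 3b, and it has group D8 if and only if it lies in family 4a or 4b.*

Each family is stable under scalings, and 1a and 4a are stable under flipping both variables. So both sides of each equivalence are invariant under symmetries. Let 4a′ be the diagonal reflection of 4a.

In families 1a and 4a′, the polynomials $A_+=a_{-1,1}+a_{0,1}x$ and $A_-/x=a_{0,-1}+a_{1,-1}x$ are proportional, so $s=x$ after scaling. In family 2a we have $a_{1,-1}\ne0$, since $B_+\neq0$. With $c=a_{0,-1}/(2a_{1,-1})$, its equations say precisely that
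$$a_{1,0}=0,\qquad A_+=a_{0,1}(x+c),\qquad A_-=a_{1,-1}(x+c)^2.\tag{4}$$
If $c=0$, the model also lies in family 1a. If $c\neq0$, then $s=1+x$ after scaling.

On the other hand, if the group is D6 or D8, then by Lemma 1 and Theorem 1 we may assume that $\deg s=1$. Unless the zero and the pole of $s$ both lie in $\mathbb C^*$, flips and scalings turn $s$ into $x$ or $1+x$. It therefore suffices to examine three cases.

In the first two cases, $A_-=sA_+$ forces $\deg A_+\le1$. With $a=a_{1,0}$ and $b=a_{-1,0}$, we can then write
$$P=(p+qx)\bigl(s(x)+y^2\bigr)+(b+ax^2)\,y.$$
Put $w_j=z_{2j+1}$. Since $s$ has degree 1, the relation $s(z_{2j})=w_{j-1}w_j$ expresses $z_{2j}$ rationally in $w_{j-1},w_j$. Hence $w_{j-1}$ and $w_j$ are algebraically independent, and $G$ is D$2n$ if and only if $n$ is the least period of $(w_j)$. This period is not 2, because (3) fails when $\deg s=1$.

### 5.1 The Case $s=x$: Families 1a and 4a′

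Here $a_{-1,1}=a_{0,-1}=p$, $\ a_{0,1}=a_{1,-1}=q$, and $a_{1,1}=a_{-1,-1}=0$. The recurrence (2) becomes
$$w_{j-1}w_{j+1}=g(w_j),\qquad g(y)=\frac{r(y)}{y^2}=\frac{b+py}{y\,(q+ay)}.$$

We have $w_{j-1}=w_{j+2}$ if and only if $w_jg(w_j)=w_{j+1}g(w_{j+1})$. This holds if and only if $yg(y)$ is constant, that is, $pq=ab$. This is family 1a.

We have $w_{j-2}=w_{j+2}$ if and only if $g(w_{j-1})=g\bigl(g(w_j)/w_{j-1}\bigr)$. This holds if and only if $g$ is constant, since otherwise the right side depends on $w_j$. And $g$ is constant if and only if $a=b=0$. This is family 4a′.

### 5.2 The Case $s=1+x$: Family 2a

Here $r(y)=(p+by+py^2)/(q+ay)$. Let $r(y)\sim c\,y^e$ as $y\to\infty$, so that $e\le2$. The leading terms at $x=0$, over the field $\mathbb C(y)$, are
$$z_{-3}\sim\frac{y\,r(1/y)}x,\quad z_{-2}\sim\frac{r(1/y)}x,\quad z_2=\frac{r(y)}x,\quad z_3\sim\frac{r(y)}{xy},\quad z_4\sim\frac c{y^e}\Bigl(\frac{r(y)}x\Bigr)^{e-1}.$$
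Thus $z_5=(1+z_4)/z_3$ has no pole at $x=0$. So $z_5\ne z_{-3}$, and the group is not D8.

If the group is D6, then $z_4=z_{-2}$. This forces $e=2$, hence $a=0$, $c=p/q$, and $r(1/y)=r(y)/y^2$. Comparing the leading terms now gives $p=q$. By (4), the conditions $a=0$ and $p=q$ describe family 2a.

Conversely, let $a=0$ and $p=q$. Then (2) reads $(w_{j-1}w_j-1)(w_jw_{j+1}-1)=1+(b/p)w_j+w_j^2$, or
$$w_{j-1}w_jw_{j+1}=w_{j-1}+w_j+w_{j+1}+b/p.$$
Subtracting two consecutive equations gives $(w_{j+2}-w_{j-1})(w_jw_{j+1}-1)=0$. So $(w_j)$ has period 3, and the group is D6.

### 5.3 The Remaining Case: No Families

Suppose that the zero $\alpha$ and the pole $\beta$ of $s$ lie in $\mathbb C^*$. Then
$$A_-=c\,(x-\alpha)(p+qx),\qquad A_+=(x-\beta)(p+qx)$$
with $c\neq0$ and $(p,q)\ne(0,0)$. Let $\gamma=-p/q\in\mathbb C\cup\{\infty\}$. Flipping $y$ exchanges $\alpha$ and $\beta$, so we may assume $\gamma\ne\alpha$. Note that
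$$r(0)=a_{-1,-1}/a_{1,-1}=\alpha\gamma,\qquad r(\infty)=a_{-1,1}/a_{1,1}=\beta\gamma.$$
Let $\hat z_m\in\mathbb C(y)\cup\{\infty\}$ be the value of $z_m$ at $x=\alpha$.

Going backwards in (2), we find $\hat z_{-1}=0$, then $\hat z_{-2}=\gamma$, and then $\hat z_{-3}=\infty$, because $s(\gamma)\ne0$. Divide the identity $P(z_{-4},z_{-3})=z_{-4}z_{-3}S(x,y)$ by $z_{-3}^2$ and set $x=\alpha$. This shows that $\hat z_{-4}$ is either $\infty$ or a root of $A_+$. So neither $\hat z_{-3}$ nor $\hat z_{-4}$ depends on $y$.

Going forwards, $\hat z_2=r(y)/\alpha$ has degree $d=\deg r$. Since (3) fails, Theorem 1 gives $d\ge1$. The function $s(\hat z_2)$ also has degree $d$. Because $\gamma\neq\alpha$, it has no zero at $y=0$ and no pole at $y=\infty$. Hence $\hat z_3=s(\hat z_2)/y$ has degree $d+1$, and $\hat z_4=r(\hat z_3)/\hat z_2$ has degree at least $d(d+1)-d>0$. So both $\hat z_3$ and $\hat z_4$ depend on $y$.

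It follows that $z_3\ne z_{-3}$ and $z_4\ne z_{-4}$, so the group is neither D6 nor D8. This completes the proof of Theorem 2. ∎

## 6 Models with a Finite Group

**Theorem 3.** *Every model with a finite group is D-finite. In particular, this holds for all the models in Theorems 1 and 2.*

We construct a series $X$ in a new variable $u$ and a series $Y$ in $1/u$ such that $H(X,Y)=0$. Equation (1) then exhibits $R(X)$ as the positive part of $XY$, and the finiteness of the group forces $X$ and $Y$ to be algebraic.

Throughout, $G$ is finite and $t=\varepsilon^2$. We use the subrings
$$\Lambda_+=\mathbb C[u][[\varepsilon]],\qquad\Lambda_-=\mathbb C[u^{-1}][[\varepsilon]]$$
of the domain $\mathbb C[u,u^{-1}][[\varepsilon]]$. Let $\Omega$ be the algebraically closed field of Puiseux series in $\varepsilon$, and let $k\subset\Omega$ be the algebraic closure of $\mathbb C(t)$.

### 6.1 A Parametrization of the Kernel

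We expand $H$ around its saddle point. The equations $H_x=H_y=0$ read $y=tP_x$, $x=tP_y$, and iteration gives a unique solution $(x,y)=(\xi,\eta)$ with $\xi,\eta\in t\,\mathbb C[[t]]$. The Jacobian determinant there is $-1+O(t)\neq0$, so $\xi,\eta\in k$.

We claim that $H(\xi,\eta)\ne0$. Otherwise, differentiation with respect to $t$ gives $P(\xi,\eta)=0$, and hence $\xi\eta=0$. Say $\xi=0$. Then $B_-(\eta)=0$, so $\eta$ is a constant, necessarily $0$. Thus $P$, $P_x$, and $P_y$ vanish at the origin, which means that $A_-=a_{1,-1}x^2$ and $B_-=a_{-1,1}y^2$. Since $A_+(0)=a_{-1,1}\neq0$ and $B_+(0)=a_{1,-1}\neq0$, both $r$ and $s$ have a double zero. This contradicts Lemma 1.

So $H(\xi,\eta)=-\lambda^2$ for some nonzero $\lambda\in k\cap\varepsilon\,\mathbb C[[\varepsilon]]$. By Taylor's formula,
$$H(\xi+\lambda x,\ \eta+\lambda y)=\lambda^2\bigl(xy-1-\varepsilon^2\,\Pi(x,y)\bigr),$$
where $\Pi\in\mathbb C[[\varepsilon]][x,y]$ has degree at most 2 in each variable. This is a perturbation of the hyperbola $xy=1$, so we put
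$$X=\xi+\lambda u\,(1+U),\qquad Y=\eta+\lambda u^{-1}(1+V),\qquad U\in\varepsilon\Lambda_+,\quad V\in\varepsilon\Lambda_-.\tag{5}$$
The equation $H(X,Y)=0$ becomes
$$U+V=\varepsilon^2\,\Pi\bigl(u(1+U),\,u^{-1}(1+V)\bigr)-UV.$$
The coefficient of $\varepsilon^m$ on the right involves only earlier coefficients of $U$ and $V$. Moreover, every Laurent polynomial in $u$ is the sum of a polynomial in $u$ that vanishes at $1$ and a polynomial in $u^{-1}$. We can therefore solve the equation order by order, with $U|_{u=1}=0$. Then
$$X|_{u=0}=\xi,\qquad X|_{u=1}=\xi+\lambda,\qquad Y|_{u=\infty}=\eta,\tag{6}$$
and these three values lie in $k$. The same induction shows that every monomial $u^i\varepsilon^m$ of $U$ or $V$ has $i\ge-m$. This property is inherited by $X$, $Y$, and $XY$.

Since $\partial_uX\ne0$, the series $X$ is transcendental over $\mathbb C((\varepsilon))$, and likewise $Y$. As $S(X,Y)=1/t$, it follows that $X$ and $Y$ are algebraically independent over $\mathbb C$.

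### 6.2 Two Facts about Rational Functions

**Lemma 2.** *If $\rho$ lies in the fraction fields of both $\Lambda_+$ and $\Lambda_-$, then $\rho\in\mathbb C((\varepsilon))(u)$.*

*Proof.* Every nonzero $F\in\Lambda_+$ is a polynomial in $\mathbb C[[\varepsilon]][u]$ times a unit of $\Lambda_+$ (Weierstrass preparation). Indeed, after removing a power of $\varepsilon$ we have $F=F_0+O(\varepsilon)$ with $F_0\ne0$, and the equation
$$F=\Bigl(F_0+\sum_{m\ge1}N_m\varepsilon^m\Bigr)\Bigl(1+\sum_{m\ge1}Q_m\varepsilon^m\Bigr),\qquad N_m,Q_m\in\mathbb C[u],\quad\deg N_m<\deg F_0,$$
is solved order by order through division with remainder by $F_0$.

Hence there are nonzero polynomials $D_+\in\mathbb C[[\varepsilon]][u]$ and $D_-\in\mathbb C[[\varepsilon]][u^{-1}]$ with $D_\pm\rho\in\Lambda_\pm$. The exponents of $u$ in $D_+D_-\rho$ are bounded both below and above, so this product is a Laurent polynomial in $u$. ∎

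A *critical point* of a nonconstant $\rho\in\Omega(u)$ is a point of $\Omega\cup\{\infty\}$ where $\rho$ takes its value, possibly $\infty$, with multiplicity at least 2.

**Lemma 3.** *Let $\rho\in\Omega(u)$ be nonconstant. If its values at $0$, $1$, $\infty$, and all critical points lie in $k\cup\{\infty\}$, then $\rho\in k(u)$.*

*Proof.* Replacing $\rho$ by $1/(\rho-c_0)$ for a suitable $c_0\in k$, we may assume that all these values are finite. In particular, all poles of $\rho$ are simple. Let $\delta$ be a derivation of $\Omega$ that vanishes on $k$. Extend it by $\delta u=0$, and put $\theta=\delta\rho/\rho'$.

At a pole of $\rho$, the function $\rho'$ has a double pole and $\delta\rho$ has at most a double pole, so $\theta$ is finite. At a point $c\in\Omega$ with $\rho(c)\in k$, write $\rho=\rho(c)+(u-c)^mg$ with $m\geq1$ and $g(c)\ne0,\infty$. Then
$$\theta=\frac{-m\,g\,\delta c+(u-c)\,\delta g}{m\,g+(u-c)\,g'},\qquad\text{so}\quad\theta(c)=-\delta c.$$
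This covers all zeros of $\rho'$, so $\theta$ is a polynomial. It also shows that $\theta(0)=\theta(1)=0$. Finally, writing $\rho=\rho(\infty)+u^{-m}g$ with $m\geq 1$ and $g(\infty)\neq0,\infty$ gives $\theta=O(u)$ at infinity. Hence $\theta=0$.

Write $\rho=N/D$ in lowest terms with $D$ monic. From $D\,\delta N=N\,\delta D$ and $\deg\delta D<\deg D$ we get $\delta D=\delta N=0$. In characteristic zero, an element annihilated by all derivations over $k$ is algebraic over $k$. So $N,D\in k[u]$. ∎

### 6.3 The Parametrization Is Algebraic

The fixed field of $\Psi$ in $\mathbb C(x,y)$ is $\mathbb C(x,S)$, because $y$ satisfies a quadratic equation over this field. Likewise, the fixed field of $\Phi$ is $\mathbb C(y,S)$. Since $G$ is finite, its fixed field has transcendence degree 2, and so it contains an element outside $\mathbb C(S)$. This element can be written both as $I(x)$ and as $J(y)$, where $I$ and $J$ are nonconstant rational functions with coefficients in $\mathbb C(S)$.

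Substituting $(X,Y)$ for $(x,y)$ turns $S$ into $1/t$. We thus obtain
$$\rho:=I(X)=J(Y),\tag{7}$$
where $I$ and $J$ now have coefficients in $\mathbb C(t)$. By Lemma 2, $\rho$ is a rational function of $u$. It is nonconstant because $X$ is transcendental over $\mathbb C((\varepsilon))$.

Let $c\in\Omega$ have nonnegative valuation. The substitution $u=c+v$ embeds $\Lambda_+$ in $\Omega[[v]]$, and by (5) it sends $X$ to
$$X(c)+X'(c)\,v+\cdots,\qquad X'(c)=\lambda\bigl(1+O(\varepsilon)\bigr)\ne0.$$
Therefore $\rho$ has the same value and the same multiplicity at $c$ as $I$ has at $X(c)$. For every other $c\in\Omega\cup\{\infty\}$, the same argument applies with $1/u$, $Y$, $J$ in place of $u$, $X$, $I$.

So every critical value of $\rho$ is a critical value of $I$ or $J$, and thus lies in $k\cup\{\infty\}$. By (6), the values $\rho(0)$, $\rho(1)$, $\rho(\infty)$ lie there too. Lemma 3 gives $\rho\in k(u)$, and now (7) shows that **$X$ and $Y$ are algebraic over $\mathbb C(u,t)$.**

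### 6.4 Taking the Positive Part

After moving a series in $t$ from $R$ to $T$, we may assume that $R(\xi)=0$. Substituting $(X,Y)$ into (1) gives $XY=R(X)+T(Y)$, with $R(X)\in u\Lambda_+$ and $T(Y)\in\Lambda_-$. Hence
$$R(X)=[u^{>}]\,XY,\qquad T(Y)=XY-R(X),\tag{8}$$
where $[u^>]$ keeps the terms with a positive exponent of $u$.

The substitution $\varepsilon\mapsto u\varepsilon$ turns $XY$ into an algebraic power series in $u$ and $\varepsilon$. It turns $[u^>]$ into the coefficientwise product with
$$\sum_{j>m\ge0}u^j\varepsilon^m=\frac u{(1-u)(1-u\varepsilon)}.$$
By the chain rule, this substitution and its inverse preserve D-finiteness. Lipshitz's theorem therefore shows that $R(X)$ and $T(Y)$ are D-finite in $u$ and $\varepsilon$.

It remains to return to the original variables. The field $L=\mathbb C(u,\varepsilon,X)$ is finite over $\mathbb C(u,\varepsilon)$, so it is closed under $\partial_u$ and $\partial_\varepsilon$. It is also finite over $\mathbb C(X,t)$, which has the same transcendence degree. Let $M$ be the $L$-span of all partial derivatives of $R(X)$. Then $M$ is closed under $\partial_u$ and $\partial_\varepsilon$, and it has finite dimension over $\mathbb C(X,t)$. For every $F\in\mathbb C[x][[t]]$ we have
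$$F_x(X)=\frac{\partial_u\bigl(F(X)\bigr)}{\partial_uX},\qquad F_t(X)=\frac{\partial_\varepsilon\bigl(F(X)\bigr)-F_x(X)\,\partial_\varepsilon X}{2\varepsilon}.$$
By induction, the substitution $x\mapsto X$ maps all partial derivatives of $R$ into $M$.

This substitution is injective. Indeed, as in the proof of Lemma 2, a nonzero $F$ is a unit times a nonzero polynomial in $\mathbb C[[t]][x]$, and $X$ is not a root of such a polynomial. Hence the derivatives of $R$ span a finite-dimensional space over $\mathbb C(x,t)$. The same reasoning applies to $T$. So $f=(xy-R-T)/H$ is D-finite, and Theorem 3 is proved. ∎

## 7 Algebraic Models and Larger Groups

Beyond the statements of their theorems, Kauers and Yatchak showed that families 1b, 2b, and 4b are algebraic. Our method recovers this as well.

In families 1b and 4b we have $r=c/y$ for a constant $c$, so $\Phi$ fixes $xy+c/x$. In family 2b we have $s=c/(x+c')$, so $\Psi$ fixes $xy+c'y+c/y$. In each case we obtain a *decoupling* $xy=R_0(x)+T_0(y)$, where $R_0$ and $T_0$ are rational functions over $\mathbb C(S)$. By (8) and Lemma 2,
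$$\sigma:=R(X)-R_0(X)=T_0(Y)-T(Y)$$
is a rational function of $u$.

Let $u_0$ be a pole of $\sigma$ of nonnegative valuation. Then $X(u_0)$ is a pole of $R_0$, so $\rho(u_0)=I(X(u_0))\in k\cup\{\infty\}$, and therefore $u_0\in k$. As $X$ is algebraic over $k(u)$, its Taylor coefficients at any such point of $k$ lie in $k$. The principal part of $\sigma$ at $u_0$ is that of $-R_0(X)$, so it has coefficients in $k$. The other poles are treated in the same way using $Y$. Since $R(\xi)=0$, the constant term of $\sigma$ at $u=0$ lies in $k$ too. Hence $\sigma\in k(u)$. It follows that $R(X)$ and $T(Y)$ are algebraic, and therefore so are $R$, $T$, and $f$.

Section 6 uses no bound on the order of $G$, so Theorem 3 also covers the three models with group D10 that Kauers and Yatchak discovered. For nonnegative weights, no larger finite group occurs (Elvey Price et al., 2025; Dragović and Radnović, 2026). We have not carried the analysis of (2) beyond period 8. Does it give an equally short proof of this bound, valid for complex weights?
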